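\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{question}[definition]{Question}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\D{\mathbb{D}}
\newcommand\HH{\mathbb{H}}
\newcommand\Mat{\mathbb{M}}
\newcommand\M{\mathcal{M}}
\newcommand\N{\mathcal{N}}
\newcommand\eps{\epsilon}
\newcommand\tr{\operatorname{tr}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\diag{\operatorname{diag}}
\newcommand\dist{\operatorname{dist}}

\begin{document}

\title[Connes' embedding problem with fixed coefficients]{A Linearization of Connes' Embedding Problem with Fixed Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
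\subjclass[2020]{46L10, 15A42, 32U05}

\begin{abstract}
Collins and Dykema reformulated Connes' embedding problem in terms of the spectra of $a_1\otimes x_1+a_2\otimes x_2$, with coefficients $a_1,a_2$ ranging over self--adjoint matrices of all sizes. We prove that any single noncommuting pair of positive definite matrices, for instance of size $2\times2$, detects the failure of the embedding property, and that no commuting pair does. The latter follows from an approximation theorem: for two self--adjoint elements of any finite von Neumann algebra, the distributions of all real linear combinations are simultaneously approximable by matrices. For three elements this is false.
\end{abstract}

\maketitle

\section{Introduction}

In this paper every finite von Neumann algebra carries a specified normal, faithful, tracial state $\tau$. We call such an algebra {\em embeddable} if the mixed moments of each finite family of its self--adjoint elements are limits of mixed moments of self--adjoint matrices. When the predual is separable, this means that there is a trace--preserving embedding into an ultrapower $R^\omega$ of the hyperfinite II$_1$--factor (see \cite[\S3]{CD}). Connes asked whether all finite von Neumann algebras are embeddable. Ji, Natarajan, Vidick, Wright and Yuen \cite{JNVWY} showed that they are not, and Alekseev, Liu and Thom \cite{ALT} have recently obtained counterexamples among group algebras.

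One would like to know how little spectral information is needed to see this failure. Horn's problem concerns the possible spectra of $x_1$, $x_2$ and $x_1+x_2$. Bercovici and Li \cite{BL} solved it in $R^\omega$, and Bercovici, Collins, Dykema, Li and Timotin \cite{BCDLT} proved that the answer is the same in every finite factor. So these three spectra are not enough.

Collins and Dykema \cite{CD} replaced the sum by
\begin{equation}\label{eq:pencil}
a_1\otimes x_1+a_2\otimes x_2,
\end{equation}
where $a_1,a_2$ are self--adjoint $n\times n$ matrices and $x_1,x_2$ have prescribed eigenvalue sequences $\alpha,\beta$. The spectral data of \eqref{eq:pencil} that are limits of matrix examples form the {\em asymptotic quantum Horn body} $K^{a_1,a_2}_{\alpha,\beta,\infty}$. Those occurring in II$_1$--factors form a set $L^{a_1,a_2}_{\alpha,\beta}$ containing it. (Section~\ref{sec:QHB} has the definitions.) Their main theorem says that Connes' problem has a positive answer exactly when the two sets agree for all $n,a_1,a_2,\alpha,\beta$. By \cite{JNVWY}, the sets therefore differ for some coefficients. The argument of \cite{CD} uses direct sums of arbitrarily many random matrices, and it does not tell us which coefficients, or of what size.

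More recently, J.~Wang and L.~Zhi \cite{WZ} and Jie Wang \cite{W} have written down polynomials whose traces separate matrices from finite von Neumann algebras. Among them are one of degree $24$ in two variables and one of degree $2$ in $214$ variables \cite{W}. For the bodies themselves, we know of no earlier result that decides equality for a given irreducible pair of coefficients with $n\ge2$, or for general diagonal coefficients. This leaves two questions.

\begin{question}\label{q:intro}
\begin{enumerate}
\item[(i)] What is the least $n$ for which the two sets can differ?
\item[(ii)] For which pairs $(a_1,a_2)$ do they agree for all $\alpha$ and $\beta$?
\end{enumerate}
\end{question}

We answer the first question, and we answer the second for positive definite coefficients of every size. Our main result (Theorem~\ref{thm:main}) gives, for positive definite $a_1$ and $a_2$,
\begin{equation}\label{eq:dichotomy}
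K^{a_1,a_2}_{\alpha,\beta,\infty}=L^{a_1,a_2}_{\alpha,\beta}\ \text{ for all }\alpha,\beta
\quad\Longleftrightarrow\quad a_1a_2=a_2a_1 .
\end{equation}
The least $n$ is thus $2$. In the noncommuting case one may even take $x_2$ to be a projection. The implication from right to left needs no positivity. The other implication does need some hypothesis (Example~\ref{ex:indef}), and we do not classify the noncommuting pairs that are not positive definite.

\medskip

The commuting case rests on Theorem~\ref{thm:scalar}. For self--adjoint $x,y$ in any finite von Neumann algebra, it gives one pair $x',y'$ in $R^\omega$ such that $sx'+ty'$ and $sx+ty$ have the same distribution for all real $s,t$. Equivalently, the traces of symmetrized words in $x$ and $y$ can be approximated by matrices. Such approximation was proposed by Pascoe and Woerdeman \cite{PW} as the shuffle--word--embedding conjecture. We prove it for pairs and disprove it for triples (Theorem~\ref{thm:three}).

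Theorem~\ref{thm:scalar} extends the eigenvalue theorem of \cite{BCDLT} from three linear combinations to all of them, and its proof does not use \cite{BCDLT}. It also reduces to the matrix case the Bessis--Moussa--Villani inequalities in finite von Neumann algebras. These were recently proved by P\u aunescu, R\u adulescu and Thom \cite{PRT}, following a method of Hein\"avaara \cite{He}.

Our proof approximates a Fuglede--Kadison determinant by roots of stable polynomials, and then represents these polynomials as determinants by the theorem of Helton and Vinnikov \cite{HV}. The subharmonicity we need is due to L.~Brown \cite{Br}. The use of $L^2$--estimates to approximate a plurisubharmonic function by polynomials whose zeros avoid a given set follows Duval and Sibony \cite{DS}. Speyer \cite{Sp} had earlier connected determinantal curves with Horn's problem for matrices.

\smallskip

For the noncommuting case we take $x_2$ small compared with $x_1$. Second order perturbation theory then reveals the distributions of certain linear combinations of compressions of $x_2$. When $a_1$ and $a_2$ do not commute, there are resonances at two different ratios of eigenvalues of $x_1$. We chain these together to impose an arbitrary finite system of linear relations. The last step, from linear relations to an embedding, is an argument with Jordan homomorphisms that goes back to Kirchberg \cite{K}.

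\medskip

Section~\ref{sec:scalar} proves the approximation theorem, and Section~\ref{sec:lin} carries out the perturbation argument. Section~\ref{sec:emb} derives two criteria for embeddability. Section~\ref{sec:QHB} recalls the quantum Horn bodies, gives an example and a question, and concludes with the proof of \eqref{eq:dichotomy}.

\section{Scalar coefficients}\label{sec:scalar}

Notation: $\Tr$ and $\tr$ are the ordinary and the normalized matrix trace. For self--adjoint $x$ and $y$, possibly in different algebras, $x\sim y$ means that their distributions coincide. The open unit disc is $\D$ and the open upper half--plane is $\HH$. The Fuglede--Kadison determinant \cite{FK} is given by
\[
\log\Delta(T)=\lim_{\eps\downarrow0}\tfrac12\tau\big(\log(T^*T+\eps)\big)\in[-\infty,\infty).
\]

This section is devoted to the following result.

\begin{theorem}\label{thm:scalar}
Let $x,y$ be self--adjoint elements of a finite von Neumann algebra $\M$. There is a norm--bounded sequence of pairs $(X_k,Y_k)$ of real symmetric matrices such that
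\[
\lim_{k\to\infty}\tr\big((sX_k+tY_k)^p\big)=\tau\big((sx+ty)^p\big)\qquad(s,t\in\R,\ p\in\mathbb N).
\]
In particular, there are self--adjoint $x',y'\in R^\omega$ with $sx'+ty'\sim sx+ty$ for all $s,t\in\R$.
\end{theorem}

It may be regarded as a version for finite von Neumann algebras of the Lax conjecture, which enters the proof in the following form.

\begin{theorem}[\cite{HV}, \cite{LPR}]\label{thm:HV}
Let $p(z,w,h)$ be a real homogeneous polynomial of degree $d$ with $p(1,0,0)\neq0$. Suppose that $z\mapsto p(z,w,h)$ has only real zeros whenever $w,h\in\R$. Then there are real symmetric $d\times d$ matrices $X,Y$ such that
\[
p(z,w,h)=p(1,0,0)\det(z+wY+hX).
\]
\end{theorem}

We also need H\"ormander's estimate.

\begin{theorem}[{\cite[Theorem 4.4.2]{Ho}}]\label{thm:Ho}
Let $\varphi$ be plurisubharmonic on $\C^2$, and let $g$ be a $\bar\partial$--closed $(0,1)$--form with $\int|g|^2e^{-\varphi}<\infty$. Then there is a solution of $\bar\partial h=g$ with
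\[
\int|h|^2e^{-\varphi}(1+|\zeta|^2)^{-2}\le\int|g|^2e^{-\varphi}.
\]
\end{theorem}

The first lemma is known \cite{Br}; we include its short proof.

\begin{lemma}\label{lem:psh}
Let $T:\C^2\to\M$ be a polynomial that is invertible on $\D^2$. Then $\log\Delta(T)$ is plurisubharmonic on $\C^2$ and pluriharmonic on $\D^2$.
\end{lemma}
\begin{proof}
Restrict $T$ to a complex line, denote its derivative there by $T'$, and put $G=(T^*T+\eps)^{-1}$. Then $\partial\,\tau(\log(T^*T+\eps))=\tau(GT^*T')$. Since $1-TGT^*=\eps(TT^*+\eps)^{-1}$, we get
\[
\bar\partial\partial\,\tau(\log(T^*T+\eps))=\eps\,\tau\big(G\,T'^*(TT^*+\eps)^{-1}T'\big)\ge0 .
\]
So $\log\Delta(T)$ is a decreasing limit of plurisubharmonic functions. Where $T$ is invertible, the computation is valid with $\eps=0$ and gives zero.
\end{proof}

\begin{lemma}\label{lem:poly}
Let $v$ be plurisubharmonic on $\C^2$ and pluriharmonic on $\D^2$, and suppose that
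\[
v(\zeta)\le C+\tfrac12\log(1+|\zeta_1|^2)+\tfrac12\log(1+|\zeta_2|^2).
\]
Then there are integers $n_k\to\infty$ and $m_k$ with $m_k/n_k\to1$, and polynomials $Q_k$ of degree at most $m_k$ in each variable, with the following properties: $Q_k$ has no zeros on $\overline{\D}^2$, and $n_k^{-1}\log|Q_k|\to v$ locally uniformly on $\D^2$.
\end{lemma}
\begin{proof}
On $\D^2$ write $v=\operatorname{Re}\Theta$ with $\Theta$ holomorphic. Fix $\delta>0$ and $0<r<r_1<r_2<1$. Choose $\chi\in C_c^\infty(\D^2)$ equal to $1$ on $r_2\D^2$, and set
\[
\psi=\log^+(|\zeta_1|/r_1)+\log^+(|\zeta_2|/r_1),\qquad
\varphi=2n(v+\delta\psi),\qquad g=e^{n\Theta}\bar\partial\chi .
\]
On the support of $g$ we have $\psi\ge c:=\log(r_2/r_1)>0$. Hence $\int|g|^2e^{-\varphi}\le C_1e^{-2n\delta c}$, with $C_1$ independent of $n$. Take $h$ from Theorem~\ref{thm:Ho}. Then $Q=\chi e^{n\Theta}-h$ is entire.

On $r_1\D^2$ we have $\psi=0$ and $\chi=1$, so that $|h|^2e^{-\varphi}=|1-Qe^{-n\Theta}|^2$. The holomorphic function $1-Qe^{-n\Theta}$ therefore tends to zero in $L^2(r_1\D^2)$ as $n\to\infty$. It follows that for large $n$,
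\begin{equation}\label{eq:close}
|1-Qe^{-n\Theta}|\le\tfrac12\quad\text{on }r\overline{\D}^2 .
\end{equation}

The bound on $v$ and the estimate for $h$ give
\[
\int_{\C^2}|Q|^2\prod_{j=1}^2(1+|\zeta_j|^2)^{-n(1+\delta)-2}<\infty .
\]
This weight is invariant under rotation of each variable. By Parseval's identity, every monomial occurring in $Q$ is square integrable against it. So $Q$ has degree less than $n(1+\delta)+1$ in each variable.

Now take $r=k/(k+1)$ and $\delta=1/k$, and choose $n=n_k\ge k$ so that \eqref{eq:close} holds. Put $m_k=\lceil n_k(1+\delta)\rceil$ and $Q_k(\zeta)=Q(r\zeta)$. By \eqref{eq:close}, $Q_k$ has no zeros on $\overline{\D}^2$, and there $n_k^{-1}\log|Q_k(\zeta)|$ is within $(\log2)/n_k$ of $v(r\zeta)$.
\end{proof}

\begin{lemma}\label{lem:res}
Suppose $0\le y\le1$. There are integers $n_k\to\infty$ and real symmetric matrices $X_k,Y_k$ of a common size at most $3n_k$, with $0\le Y_k\le1$, such that
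\begin{equation}\label{eq:res}
\frac1{n_k}\Tr\big((z+X_k+wY_k)^{-1}\big)\longrightarrow\tau\big((z+x+wy)^{-1}\big)
\end{equation}
for all $z\in\HH$ and $w\in\R$.
\end{lemma}
\begin{proof}
Let $A(z_1,z_2)=z_1y+z_2(1-y)+x$. On $\HH^2$ its imaginary part is bounded below by a positive scalar, so it is invertible. In the coordinates $\zeta_j=(z_j-i)/(z_j+i)$, the function $T=(1-\zeta_1)(1-\zeta_2)A$ is a polynomial of degree at most one in each $\zeta_j$, and it is invertible on $\D^2$. By Lemma~\ref{lem:psh}, we may apply Lemma~\ref{lem:poly} to $v=\log\Delta(T)$.

We first pass to real polynomials, by the classical device of Hermite and Biehler. Put
\[
\tilde Q_k(\zeta)=(\zeta_1\zeta_2)^{m_k}\overline{Q_k(1/\bar\zeta_1,1/\bar\zeta_2)},\qquad
S_k=Q_k+\zeta_1\zeta_2\tilde Q_k .
\]
Since $|\tilde Q_k/Q_k|=1$ on the torus, the maximum principle gives
\[
1-|\zeta_1\zeta_2|\le|S_k/Q_k|\le2\quad\text{on }\D^2 .
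\]
Thus the polynomial
\[
P_k(z_1,z_2)=\big((z_1+i)(z_2+i)\big)^{m_k+1}S_k(\zeta_1,\zeta_2)
\]
has no zeros in $\HH^2$. For real $z_1,z_2$, the contributions of the two summands of $S_k$ are complex conjugates, so $P_k$ has real coefficients. Its total degree $d_k$ is at most $2m_k+2$, which is at most $3n_k$ for large $k$. Since $1-\zeta_j=2i/(z_j+i)$, we have
\begin{equation}\label{eq:Pconv}
n_k^{-1}\log|P_k|\longrightarrow\log\Delta(A)+\log4
\end{equation}
locally uniformly on $\HH^2$. In particular, $d_k\ge1$ for large $k$.

Next we represent $P_k$ as a determinant, as in \cite{BB}. Its leading homogeneous part $P_k^\circ(z)=\lim_{t\to+\infty}t^{-d_k}P_k(tz)$ has no zeros in $\HH^2$, by Hurwitz's theorem. Being real, $P_k$ and $P_k^\circ$ have no zeros in $(-\HH)^2$ either. Consequently
\[
p(z,w,h)=h^{d_k}P_k\big((z+w)/h,\,z/h\big),
\]
which equals $P_k^\circ(z+w,z)$ when $h=0$, satisfies the hypotheses of Theorem~\ref{thm:HV}. We obtain $c_k\ne0$ and $X_k,Y_k$ with
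\[
P_k(z+w,z)=c_k\det(z+X_k+wY_k),\qquad P_k^\circ(z+w,z)=c_k\det(z+wY_k).
\]
If $\eta$ is an eigenvalue of $Y_k$, then $P_k^\circ((1-\eta)w,-\eta w)=0$ for all $w\in\C$. For $\eta\notin[0,1]$, one of the choices $w=\pm i$ would give a zero in $\HH^2$. Hence $0\le Y_k\le1$.

Finally, $A(z+w,z)=z+x+wy$. For fixed real $w$, \eqref{eq:Pconv} thus gives a locally uniform limit of harmonic functions of $z\in\HH$. Applying $2\partial/\partial z$ yields \eqref{eq:res}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:scalar}]
After an affine change of $y$, we may assume $0\le y\le1$. Take the matrices of Lemma~\ref{lem:res}. They may be too large, and $X_k$ may be unbounded. A compression corrects both defects.

The functions $t\mapsto(z+t)^{-1}$, $z\notin\R$, span a dense subspace of $C_0(\R)$, and the sizes are at most $3n_k$. So \eqref{eq:res} with $w=0$ gives $n_k^{-1}\Tr f(X_k)\to\tau(f(x))$ for all $f\in C_0(\R)$. Let $E_k$ be the spectral projection of $X_k$ for $[-\|x\|-1,\|x\|+1]$. Then, for each $z\in\HH$,
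\[
\Tr(E_k)/n_k\to1,\qquad\|(z+X_k)^{-1}(1-E_k)\|_{\rm HS}=o(\sqrt{n_k}),
\]
where the norm is the unnormalized Hilbert--Schmidt norm.

Fix $z\in\HH$ and $w\in\R$, and omit the index $k$. Put $G=(z+X+wY)^{-1}$. From $G=(1-wGY)(z+X)^{-1}$ we get $\|G(1-E)\|_{\rm HS}=o(\sqrt n)$. By the Cauchy--Schwarz inequality, the trace norm of $G(1-E)$ is $o(n)$. Let $\hat G$ be the inverse of $E(z+X+wY)E$ on the range of $E$. The identity $EG(z+X+wY)E=E$ gives
\[
EGE=\hat G-wEG(1-E)YE\hat G .
\]
Hence $\Tr G-\Tr\hat G=o(n)$.

The compressions $\hat X_k=E_kX_kE_k$ and $\hat Y_k=E_kY_kE_k$ are real symmetric operators on the range of $E_k$, and they are uniformly bounded. We have shown that the normalized traces of the resolvents of $\hat X_k+w\hat Y_k$ converge to those of $x+wy$. So the moments converge, for every real $w$. The $p$th moment is a polynomial in $w$ of degree at most $p$, so its coefficients converge. This is the first assertion. For the second, embed the matrix algebras in $R$ and pass to $R^\omega$.
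\end{proof}

\begin{remark}
Together with \cite{BL}, Theorem~\ref{thm:scalar} gives the Horn inequalities in every finite von Neumann algebra, as first proved in \cite{BCDLT}. Also, if $x,y\ge0$, then $x',y'\ge0$. The coefficients of $t\mapsto\tau((x+ty)^p)$ are then nonnegative by the matrix results of \cite{LS} and \cite{Sta}. These are the inequalities first proved in \cite{PRT}.
\end{remark}

\section{Linearization with fixed coefficients}\label{sec:lin}

Notation: corners and matrix amplifications carry their normalized traces. The eigenvalue function of a self--adjoint $x$ is the function $\lambda_x$ on $[0,1)$ determined by
\[
\lambda_x(u)>h\iff\tau\big(1_{(h,\infty)}(x)\big)>u .
\]
We put $\dist(x,y)=\sup_u|\lambda_x(u)-\lambda_y(u)|$. If $x$ and $y$ lie in the same algebra, then $\dist(x,y)\le\|x-y\|$ by Weyl's inequality. The maxima of the spectra of $x$ and $y$ differ by at most $\dist(x,y)$, and so do the minima.

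We use freely the standard fact that embeddability passes to subalgebras, corners, matrix amplifications, opposite algebras, finite direct sums with any weights, and tracial ultraproducts. In particular, bounded tuples in embeddable algebras have an ultraproduct in an embeddable algebra, whose moments are the limits of their moments.

Fix positive definite $a,b\in\Mat_n(\C)$ with $ab\ne ba$. Given a finite set $I$, a vector $\alpha\in\R^I$, and positive elements $X=(X_v)_{v\in I}$ of a finite von Neumann algebra, form the $I\times I$ operator matrices
\[
D_\alpha=\diag(\alpha_v1),\qquad B(X)=\big(X_u^{1/2}X_v^{1/2}\big)_{u,v\in I},
\]
and put
\[
H(\alpha,X)=a\otimes D_\alpha+b\otimes B(X).
\]
If $\sum_vX_v=\theta1$ with $\theta>0$, then $B(X)/\theta$ is a projection of trace $1/|I|$. We consider the following condition on $\M$.

\begin{itemize}
\item[$(*)$] Whenever $\alpha$ has distinct positive entries, $\theta>0$, and positive $X_v\in\M$ have sum $\theta1$, there are positive elements $X_v'$ of an embeddable algebra, with sum $\theta1$, such that $H(\alpha,X')\sim H(\alpha,X)$.
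\end{itemize}

Our goal here is to prove

\begin{theorem}\label{thm:lin}
Suppose that $\M$ satisfies $(*)$, and let $\mathcal S\subset\M_{sa}$ be finite. Then there are an embeddable algebra $\N$ and a real linear map $\Phi:\operatorname{span}_\R\mathcal S\to\N_{sa}$ such that $\Phi(y)\sim y$ for all $y\in\mathcal S$.
\end{theorem}

We begin with a form of second order perturbation theory. Its proof is the usual Schur complement argument.

\begin{lemma}\label{lem:cluster}
Let $H_0,W$ be self--adjoint elements of a finite von Neumann algebra. Let $z_0$ be an eigenvalue of $H_0$ at distance at least $\gamma>0$ from the rest of the spectrum, with spectral projection $\Pi$. Suppose $\|W\|\le\gamma/8$. Put
\[
c=\tau\big(1_{(z_0,\infty)}(H_0)\big),\qquad F=\Pi W\Pi+\Pi WGW\Pi,
\]
where $G$ is the inverse of $z_0-H_0$ on $1-\Pi$, extended by zero. Regard $F$ as an element of the corner defined by $\Pi$. Then for $0\le u<1$,
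\[
\big|\lambda_{H_0+W}(c+u\tau(\Pi))-z_0-\lambda_F(u)\big|\le6\gamma^{-2}\|W\|\,\|W\Pi\|^2 .
\]
\end{lemma}
\begin{proof}
Recall that $\tau(1_{(0,\infty)}(x))$ does not change when $x$ is replaced by $g^*xg$ with $g$ invertible. Indeed, the projection onto $g^{-1}(\operatorname{ran}1_{(0,\infty)}(x))$ is equivalent to $1_{(0,\infty)}(x)$ and has zero meet with $1_{(-\infty,0]}(g^*xg)$. This gives one inequality, and symmetry gives the other.

Assume $w:=\|W\|>0$, and let $\eta$ be the asserted bound. For real $h$ with $|h|\le2w$, let $D(h)$ be the compression of $H_0+W-z_0-h$ to $1-\Pi$. It is invertible there, its positive spectral projection has trace $c$, and the resolvent identity gives
\[
\|D(h)^{-1}+G\|\le(2/\gamma)(3w)(1/\gamma).
\]
Therefore $F(h)=\Pi W\Pi-\Pi WD(h)^{-1}W\Pi$ satisfies $\|F(h)-F\|\le\eta$.

Block elimination shows that $H_0+W-z_0-h$ is congruent to $D(h)\oplus(F(h)-h)$. So, with $\ell=\lambda_{H_0+W}(c+u\tau(\Pi))-z_0$, we have
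\[
\ell>h\iff\lambda_{F(h)}(u)>h .
\]
By Weyl's inequality, $|\ell|\le w$. Taking $h=\ell$ gives $\lambda_F(u)\le\ell+\eta$. Letting $h$ increase to $\ell$ gives $\lambda_F(u)\ge\ell-\eta$.
\end{proof}

Write $a=\sum_j\mu_je_j$, with eigenvalues $0<\mu_1<\mu_2<\cdots$ and spectral projections $e_j$. The matrix $b_j=e_jbe_j$ is positive definite on the range of $e_j$. By a {\em channel} we mean the projection $f\le e_j$ onto an eigenspace of some $b_j$. If $\nu>0$ is the corresponding eigenvalue, we set
\begin{equation}\label{eq:kappa}
\kappa_f(t,s)=\nu^{-1}fb(\mu_jt-sa)^{-1}bf
=\sum_l\frac{(\nu\mu_j)^{-1}fbe_lbf}{t-(\mu_l/\mu_j)s}.
\end{equation}
This is an element of $f\Mat_n(\C)f$, whose unit we denote by $1$.

\begin{lemma}\label{lem:second}
Suppose that $\M$ satisfies $(*)$. Let $S,T$ be disjoint finite sets, and let $\alpha_v>0$, $v\in S\cup T$, be such that the numbers $\mu_j\alpha_v$ are pairwise distinct. Let $Y_v\in\M_{sa}$, with $Y_s\ge0$ for $s\in S$. Then there are self--adjoint $Y_v'$ in an embeddable algebra such that $Y_s'\sim Y_s$ for $s\in S$ and
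\begin{equation}\label{eq:second}
1\otimes Y_t'+\sum_{s\in S}\kappa_f(\alpha_t,\alpha_s)\otimes Y_s'\ \sim\
1\otimes Y_t+\sum_{s\in S}\kappa_f(\alpha_t,\alpha_s)\otimes Y_s
\end{equation}
for every $t\in T$ and every channel $f$.
\end{lemma}
\begin{proof}
Let $\eps>0$ be small. All $O$--estimates below are in operator norm, with constants independent of $\eps$. Add one more index $\infty$ to $S\cup T$, with $\alpha_\infty=1/\eps$, and set
\begin{gather*}
X_s=\eps Y_s,\qquad X_t=\eps^2(1+\eps Y_t),\\
\theta=\eps\Big(1+\sum_{s\in S}\|Y_s\|\Big),\qquad X_\infty=\theta-\sum_{v\in S\cup T}X_v .
\end{gather*}
These are positive for small $\eps$. Take $X'$ from $(*)$. Then $X_v'=O(\eps)$ for every $v$.

Fix $j$ and $v\in S\cup T$. The eigenvalue $\mu_j\alpha_v$ of $H_0=a\otimes D_\alpha$ has spectral projection $\Pi=e_j\otimes E_{vv}$, where $E_{vv}$ is a matrix unit. Its distance from the rest of the spectrum is bounded below as $\eps\to0$. For $W=b\otimes B(X)$ we have $\|W\|=\theta\|b\|$ and $\|W\Pi\|^2\le\theta\|b\|^2\|X_v\|$. The operator $F$ of Lemma~\ref{lem:cluster} is
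\begin{equation}\label{eq:F}
F_{j,v}(X)=(1\otimes X_v^{1/2})\Big(b_j\otimes1+\sum_ue_jbG_ube_j\otimes X_u\Big)(1\otimes X_v^{1/2}).
\end{equation}
Here $G_u=(\mu_j\alpha_v-\alpha_ua)^{-1}$, except that for $u=v$ the inverse is taken on $1-e_j$ and extended by zero. Note that $G_u=O(1)$ and $G_\infty=O(\eps)$. The same formulas hold for $X'$. Since $H(\alpha,X)\sim H(\alpha,X')$, Lemma~\ref{lem:cluster} gives
\begin{equation}\label{eq:FF}
\dist\big(F_{j,v}(X),F_{j,v}(X')\big)=O(\eps^2)\,(\|X_v\|+\|X_v'\|).
\end{equation}

For $s\in S$, put $Y_s^\eps=X_s'/\eps=O(1)$. By \eqref{eq:F} and \eqref{eq:FF},
\begin{equation}\label{eq:active}
\dist(b_j\otimes Y_s^\eps,\,b_j\otimes Y_s)=O(\eps).
\end{equation}

Now let $t\in T$. The middle factor in \eqref{eq:F} is $b_j\otimes1+O(\eps)$, so it is bounded below by a constant $c_0>0$. By \eqref{eq:FF},
\[
c_0\|X_t'\|\le\|F_{j,t}(X')\|\le O(\eps^2)+O(\eps^2)\|X_t'\|,
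\]
and hence $X_t'=O(\eps^2)$. Returning to \eqref{eq:FF}, we find
\begin{equation}\label{eq:FFt}
\dist\big(\eps^{-2}F_{j,t}(X),\,\eps^{-2}F_{j,t}(X')\big)=O(\eps^2).
\end{equation}
In particular, $\dist(b_j\otimes1,\,b_j\otimes\eps^{-2}X_t')=O(\eps)$. For a tensor product of positive operators, the extreme points of the spectrum are the products of those of the factors. So $\eps^{-2}X_t'=1+\eps Y_t^\eps$ with $Y_t^\eps=O(1)$.

The terms of \eqref{eq:F} with $u\in T\cup\{\infty\}$ contribute $O(\eps^2)$ to the middle factor. Therefore
\[
\eps^{-2}F_{j,t}(X')=b_j\otimes1+\eps\Big(b_j\otimes Y_t^\eps+\sum_{s\in S}e_jbG_sbe_j\otimes Y_s^\eps\Big)+O(\eps^2),
\]
and the same holds for $X$, with $Y$ in place of $Y^\eps$. Apply Lemma~\ref{lem:cluster} again, now with $H_0=b_j\otimes1$ and $\Pi=f\otimes1$ for a channel $f\le e_j$. Use \eqref{eq:FFt} and divide by $\nu\eps$. We find that the two sides of \eqref{eq:second}, with $Y^\eps$ in place of $Y'$, are at distance $O(\eps)$.

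Let $Y'$ be an ultraproduct of the bounded tuples $Y^\eps$ as $\eps\to0$. It satisfies \eqref{eq:second}. By \eqref{eq:active}, we have $\tr(b_j^p)\tau(Y_s'^p)=\tr(b_j^p)\tau(Y_s^p)$ for all $p$, so $Y_s'\sim Y_s$.
\end{proof}

The next lemma is the only place where $ab\ne ba$ is used.

\begin{lemma}\label{lem:poles}
There are channels $f_+,f_-$ and numbers $0<r_-<1<r_+$ such that
\[
\kappa_{f_+}(t,s)=\sum_{1\le r\le r_+}\frac{c_{+,r}}{t-rs},\qquad
\kappa_{f_-}(t,s)=\sum_{r_-\le r\le1}\frac{c_{-,r}}{t-rs},
\]
where the sums are finite, the matrices $c_{\pm,r}$ are positive semidefinite, and $c_+:=c_{+,r_+}$ and $c_-:=c_{-,r_-}$ are nonzero.
\end{lemma}
\begin{proof}
Since $ab\neq ba$, there is a least $j$ such that $e_lbe_j\ne0$ for some $l\ne j$. By minimality and self--adjointness, $e_lbe_j=0$ for all $l<j$. Choose a channel $f_+\le e_j$ with $e_lbf_+\ne0$ for some $l>j$, and let $r_+$ be the largest of the corresponding ratios $\mu_l/\mu_j$. The formula for $\kappa_{f_+}$ is then \eqref{eq:kappa}. To obtain $f_-$ and $r_-$, argue in the same way with the greatest such $j$.
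\end{proof}

We now arrange the $\alpha_s$ in layers, so that each $t$ resonates with two consecutive layers. For $m\ge1$ and $d\ge2$, take $S$ and $T$ to be disjoint copies of
\[
\{0,\dots,m\}\times\{1,\dots,d\}\qquad\text{and}\qquad\{1,\dots,m\}\times\{1,\dots,d-1\}.
\]
Fix numbers $\zeta_t\in(1,d)\setminus\mathbb Z$ for $t\in T$. The symbol $Y_{i,u}$ always refers to the index $(i,u)\in S$. For a tuple $Y=(Y_v)_{v\in S\cup T}$ and $t=(i,k)\in T$, define
\[
U_i(Y;\zeta)=\sum_{u=1}^d\frac{Y_{i,u}}{\zeta-u},\qquad
\begin{aligned}
\ell_t^+(Y)&=1\otimes Y_t+c_+\otimes U_{i-1}(Y;\zeta_t),\\
\ell_t^-(Y)&=1\otimes Y_t+c_-\otimes U_i(Y;\zeta_t).
\end{aligned}
\]

\begin{lemma}\label{lem:layers}
Suppose that $\M$ satisfies $(*)$. Let $Y_v\in\M_{sa}$, with $Y_s\ge0$ for $s\in S$. Then there are self--adjoint $Y_v'$ in an embeddable algebra such that $Y_s'\sim Y_s$ for $s\in S$ and $\ell_t^\pm(Y')\sim\ell_t^\pm(Y)$ for $t\in T$.
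\end{lemma}
\begin{proof}
Put $q=r_+/r_-$. For small $\delta>0$, and for $s=(i',u)\in S$ and $t=(i,k)\in T$, choose
\[
\alpha_s=q^{i'}(1+\delta u)+O(\delta^2),\qquad
\alpha_t=r_+q^{i-1}(1+\delta\zeta_t)+O(\delta^2).
\]
The error terms are chosen to make the $\mu_j\alpha_v$ distinct, which only requires avoiding finitely many hyperplanes. Set $\eta_t=\delta r_+q^{i-1}$.

For $r\in[r_-,r_+]$, the difference $\alpha_t-r\alpha_s$ tends to $r_+q^{i-1}-rq^{i'}$ as $\delta\to0$. This limit vanishes only when $(r,i')=(r_+,i-1)$ or $(r,i')=(r_-,i)$. In both cases $\alpha_t-r\alpha_s=\eta_t(\zeta_t-u)+O(\delta^2)$. By Lemma~\ref{lem:poles}, therefore,
\begin{equation}\label{eq:limits}
\eta_t\kappa_{f_+}(\alpha_t,\alpha_s)\to\frac{1_{\{i'=i-1\}}\,c_+}{\zeta_t-u},\qquad
\eta_t\kappa_{f_-}(\alpha_t,\alpha_s)\to\frac{1_{\{i'=i\}}\,c_-}{\zeta_t-u}.
\end{equation}

Apply Lemma~\ref{lem:second} to the elements $Y_s$ and $Y_t/\eta_t$, and multiply \eqref{eq:second} by $\eta_t$. We obtain a tuple $Y^\delta$ in an embeddable algebra with $Y_s^\delta\sim Y_s$, such that
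\[
1\otimes Y_t^\delta+\sum_s\eta_t\kappa_{f_\pm}(\alpha_t,\alpha_s)\otimes Y_s^\delta
\]
has the same distribution as the corresponding expression in $Y$. The norms of these expressions, and those of the $Y_s^\delta$, are bounded as $\delta\to0$. Hence so are the norms of the $Y_t^\delta$. By \eqref{eq:limits}, an ultraproduct of the $Y^\delta$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lin}]
We may assume $\mathcal S\neq\emptyset$. Put $y_1=1$, and let $y_2,\dots,y_d$ be the elements of $\mathcal S$, shifted by scalars so as to have positive traces. It suffices to find $y_u'\sim y_u$ in an embeddable algebra that satisfy every real linear relation satisfied by the $y_u$. For then $y_u\mapsto y_u'$ extends to a linear map, which is unital because $y_1'\sim1$.

Let $V\subseteq\R^d$ be the orthogonal complement of the space of these relations. It contains $(\tau(y_u))_u$, so it has a basis $\rho^1,\dots,\rho^m$ of vectors with strictly positive entries. There are $C_i\in\M_{sa}$ with $y_u=\sum_i\rho^i_uC_i$. Put
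\[
Z_{i,u}=\sum_{l>i}\rho^l_uC_l\qquad(0\le i\le m).
\]
Thus $Z_{0,u}=y_u$, $Z_{m,u}=0$ and $Z_{i-1,u}-Z_{i,u}=\rho^i_uC_i$.

For $t=(i,k)\in T$, let $\zeta_t$ be the zero of $\sum_u\rho_u^i/(\zeta-u)$ in the interval $(k,k+1)$. For fixed $i$, the solutions $\xi\in\R^d$ of
\begin{equation}\label{eq:cauchy}
\sum_{u=1}^d\frac{\xi_u}{\zeta_{(i,k)}-u}=0\qquad(1\le k\le d-1)
\end{equation}
are exactly the multiples of $\rho^i$. Indeed, the numerator of $\sum_u\xi_u/(\zeta-u)$ has degree at most $d-1$, and \eqref{eq:cauchy} prescribes $d-1$ distinct zeros.

Let $\sigma_\pm=\|c_\pm\|>0$ and $g=\sigma_+/\sigma_-$. Define
\[
Y_{i,u}=g^i(Z_{i,u}+w_u),
\]
with scalars $w_u$ chosen so that all the $Y_{i,u}$ and all the $U_i(Y;\zeta_t)$ are positive. To achieve this, first take $w_2,\dots,w_d$ large, and then take $w_1$ sufficiently large, noting that $\zeta_t>1$. We have
\begin{equation}\label{eq:diff}
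\sigma_+U_{i-1}(Y;\zeta)-\sigma_-U_i(Y;\zeta)=\sigma_+g^{i-1}\sum_{u=1}^d\frac{Z_{i-1,u}-Z_{i,u}}{\zeta-u},
\end{equation}
and this vanishes at $\zeta=\zeta_t$ for $t=(i,k)$. So we may define
\[
Y_t=-\sigma_+U_{i-1}(Y;\zeta_t)=-\sigma_-U_i(Y;\zeta_t).
\]
Then $\ell_t^+(Y)=(c_+-\sigma_+)\otimes U_{i-1}(Y;\zeta_t)\le0$, and likewise $\ell_t^-(Y)\le0$.

Take $Y'$ from Lemma~\ref{lem:layers}. Then $\ell_t^\pm(Y')\le0$. Compressing to eigenvectors of $c_\pm$ for the eigenvalues $\sigma_\pm$ gives
\begin{equation}\label{eq:neg}
Y_t'+\sigma_+U_{i-1}(Y';\zeta_t)\le0,\qquad Y_t'+\sigma_-U_i(Y';\zeta_t)\le0 .
\end{equation}
We know that $\tau(Y_s')=\tau(Y_s)$ for $s\in S$. Comparing the traces of $\ell_t^+(Y')$ and $\ell_t^+(Y)$ then gives $\tau(Y_t')=\tau(Y_t)$. So both operators in \eqref{eq:neg} have trace zero, and by faithfulness both vanish.

Put $Z'_{i,u}=g^{-i}Y'_{i,u}-w_u$. Then $Z'_{i,u}\sim Z_{i,u}$, and in particular $Z'_{m,u}=0$. The identity \eqref{eq:diff} also holds for $Y'$ and $Z'$, and we have just shown that its left side vanishes at each $\zeta_{(i,k)}$. By the description of the solutions of \eqref{eq:cauchy}, there are self--adjoint $C_i'$ with $Z'_{i-1,u}-Z'_{i,u}=\rho^i_uC_i'$. Summing over $i$ gives
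\[
y_u':=Z'_{0,u}=\sum_i\rho_u^iC_i' .
\]
Since every $\rho^i$ lies in $V$, the $y_u'$ satisfy all the required relations, and $y_u'\sim y_u$.
\end{proof}

\section{Application to embeddability}\label{sec:emb}

The conclusion of Theorem~\ref{thm:lin} already forces embeddability. The idea of the next lemma is Kirchberg's \cite{K}. We use St\o rmer's theorem \cite[Theorem 3.3]{St}: if $\Phi$ is a Jordan $*$--homomorphism from a C$^*$--algebra into $B(\mathcal H)$, then the von Neumann algebra generated by its range has a central projection $e$ such that $e\Phi$ is multiplicative and $(1-e)\Phi$ is antimultiplicative.

\begin{lemma}\label{lem:jordan}
Suppose that for every finite $\mathcal S\subset\M_{sa}$ there is a real linear map $\Phi_{\mathcal S}$ from $\operatorname{span}_\R\mathcal S$ into an embeddable algebra, with $\Phi_{\mathcal S}(y)$ self--adjoint and $\Phi_{\mathcal S}(y)\sim y$ for all $y\in\mathcal S$. Then $\M$ is embeddable.
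\end{lemma}
\begin{proof}
Choose an ultrafilter on the finite subsets of $\M_{sa}$ that contains $\{\mathcal S: y\in\mathcal S\}$ for each $y$. Let $\N$ be the ultraproduct of the target algebras. Define $\Phi(y)\in\N$ to be the class of $(\Phi_{\mathcal S}(y))_{\mathcal S}$, with the entries for $y\notin\mathcal S$ replaced by zero. This family is bounded by $\|y\|$. The map $\Phi:\M_{sa}\to\N_{sa}$ is linear, and $\Phi(y)\sim y$ for all $y$.

Comparing coefficients of $t$ in the third moments of $y+tz$ and $\Phi(y)+t\Phi(z)$ gives $\tau(\Phi(y)^2\Phi(z))=\tau(y^2z)$. With $z=y^2$, we obtain
\[
\|\Phi(y)^2-\Phi(y^2)\|_2^2=\tau(y^4)-2\tau(y^4)+\tau(y^4)=0 .
\]
So the complex linear extension of $\Phi$ is a unital, trace--preserving Jordan $*$--homomorphism. With $e$ as in St\o rmer's theorem, $e\Phi\oplus(1-e)\Phi$ is a trace--preserving $*$--homomorphism of $\M$ into
\[
e\N e\oplus\big((1-e)\N(1-e)\big)^{\rm op},
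\]
which is embeddable.
\end{proof}

\begin{lemma}\label{lem:normal}
Let $\alpha\in\R^N$ have distinct entries. Let $y\in R^\omega$ be self--adjoint with $y\sim\diag(\alpha)$, and let $p\in R^\omega$ be a projection of trace $1/N$. Then there is a trace--preserving isomorphism $R^\omega\to\Mat_N(pR^\omega p)$ that sends $y$ to $D_\alpha$ and $p$ to $B(X')$, for some positive $X_v'\in pR^\omega p$ whose sum is the unit.
\end{lemma}
\begin{proof}
Let $p_v$ be the spectral projection of $y$ at $\alpha_v$. Since $p_v$ and $p$ have equal traces in a finite factor, we can write $p_vp=w_v|p_vp|$ with $w_v^*w_v=p$ and $w_vw_v^*=p_v$. The isomorphism $x\mapsto(w_u^*xw_v)_{u,v}$ sends $y$ to $D_\alpha$ and $p$ to $(|p_up|\,|p_vp|)_{u,v}$. Take $X_v'=pp_vp$.
\end{proof}

The following criterion should be compared with those of \cite[\S3]{CD}, where the coefficients range over matrices of every size.

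\begin{theorem}\label{thm:test}
Fix positive definite $a_1,a_2\in\Mat_n(\C)$ that do not commute. A finite von Neumann algebra $\M$ is embeddable if and only if the following holds. For every $N$, every $\alpha\in\R^N$ with distinct positive entries, and every projection $p\in\Mat_N(\M)$ of trace $1/N$, there are self--adjoint $y_1,y_2\in R^\omega$ with
\[
y_1\sim D_\alpha,\qquad y_2\sim p,\qquad
a_1\otimes y_1+a_2\otimes y_2\sim a_1\otimes D_\alpha+a_2\otimes p .
\]
\end{theorem}
\begin{proof}
If $\M$ is embeddable, then the subalgebra of $\Mat_N(\M)$ generated by $D_\alpha$ and $p$ embeds in $R^\omega$, and the condition follows.

For the converse, take $a=a_1$ and $b=a_2$ in Section~\ref{sec:lin}. Given $\alpha$, $\theta$ and $X$ as in $(*)$, apply the condition to $\alpha/\theta$ and $p=B(X)/\theta$. Put $y_1,y_2$ in the form given by Lemma~\ref{lem:normal}, and multiply by $\theta$. This verifies $(*)$. By Theorem~\ref{thm:lin} and Lemma~\ref{lem:jordan}, $\M$ is embeddable.
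\end{proof}

The same lemmas show that Theorem~\ref{thm:scalar} is sharp in the number of operators.

\begin{theorem}\label{thm:three}
Let $\M$ be a finite von Neumann algebra that is not embeddable. Then there are $N$ and self--adjoint $x_1,x_2,x_3\in\Mat_N(\M)$ such that no self--adjoint $y_1,y_2,y_3\in R^\omega$ satisfy $\sum_is_iy_i\sim\sum_is_ix_i$ for all $s\in\R^3$.
\end{theorem}
\begin{proof}
Suppose that such $y_i$ always exist, and let $\mathcal S\subset\M_{sa}$ be finite. Choose positive $X_1,\dots,X_N\in\M$ with sum $1$ such that each element of $\mathcal S$ is a real affine function of some $X_v$. For this, shift and scale the elements of $\mathcal S$, and add one element to make up the sum. With $\alpha=(1,2,\dots,N)$, put
\[
x_1=D_\alpha,\qquad x_2=x_1^2,\qquad x_3=B(X),
\]
and take the corresponding $y_1,y_2,y_3$.

Comparing third moments of $x_1+tx_2$ and $y_1+ty_2$ gives $\tau(y_1^2y_2)=\tau(x_1^2x_2)$. Hence $\|y_2-y_1^2\|_2=\|x_2-x_1^2\|_2=0$. By Lemma~\ref{lem:normal}, we may assume $y_1=D_\alpha$, $y_2=D_\alpha^2$ and $y_3=B(X')$, with $\sum_vX_v'=1$.

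For $u\le v$, the eigenvalue $-uv$ of $H_0=D_\alpha^2-(u+v)D_\alpha$ has spectral projection $\Pi=E_{uu}\vee E_{vv}$. We have $H_0+\eps B(X)\sim H_0+\eps B(X')$. Applying Lemma~\ref{lem:cluster} and letting $\eps\to0$ gives $\Pi B(X)\Pi\sim\Pi B(X')\Pi$. For $u=v$ this says that $X_v'\sim X_v$. For $u<v$, comparison of second moments then gives $\tau(X_u'X_v')=\tau(X_uX_v)$.

Thus $X_v\mapsto X_v'$ extends to a unital linear $\|\cdot\|_2$--isometry of the real spans, and it preserves the distribution of each element of $\mathcal S$. By Lemma~\ref{lem:jordan}, $\M$ is embeddable, a contradiction.
\end{proof}

\section{Quantum Horn bodies}\label{sec:QHB}

We recall the definitions from \cite[\S4]{CD}. Let $a_1,a_2\in\Mat_n(\C)$ be self--adjoint, and let $\alpha,\beta\in\R^N$ be nonincreasing. For a II$_1$--factor $\M$, let $L^{a_1,a_2}_{\alpha,\beta,\M}$ consist of the eigenvalue functions of
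\begin{equation}\label{eq:body}
a_1\otimes x_1+a_2\otimes x_2,\qquad x_1\sim\diag(\alpha),\quad x_2\sim\diag(\beta),
\end{equation}
with $x_1,x_2\in\M_{sa}$. The union over all II$_1$--factors with separable predual is $L^{a_1,a_2}_{\alpha,\beta}$. If instead $x_1,x_2$ range over $\Mat_{Nd}(\C)_{sa}$ for all $d\ge1$, and we take the closure under weak convergence of distributions, we obtain $K^{a_1,a_2}_{\alpha,\beta,\infty}$. As observed in \cite[\S4]{CD},
\begin{equation}\label{eq:KR}
K^{a_1,a_2}_{\alpha,\beta,\infty}=L^{a_1,a_2}_{\alpha,\beta,R^\omega}\subseteq L^{a_1,a_2}_{\alpha,\beta}.
\end{equation}

Without positivity, noncommutativity of the coefficients does not force this inclusion to be strict.

\begin{example}\label{ex:indef}
Let
\[
a_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad a_2=\begin{pmatrix}1&0\\0&0\end{pmatrix},
\]
and let $H$ be the operator \eqref{eq:body}. For large real $z$, block elimination gives
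\[
\Delta(z-H)^2=\Delta(z^2-zx_2-x_1^2).
\]
Expanding the logarithm at infinity shows that the moments of $H$ are determined by the distributions of the operators $x_1^2+zx_2$.

Apply Theorem~\ref{thm:scalar} to $(x_1^2,x_2)$, obtaining a pair $(h,y_2)$ in $R^\omega$. The spectrum of $h$ is finite. By splitting its spectral projections, we find $y_1\in R^\omega$ with $y_1^2=h$ and $y_1\sim x_1$. Then $a_1\otimes y_1+a_2\otimes y_2\sim H$. So equality holds in \eqref{eq:KR} for all $\alpha$ and $\beta$.
\end{example}

\begin{question}
For which noncommuting self--adjoint pairs does equality hold in \eqref{eq:KR} for all $\alpha,\beta$? We do not know the answer for two Pauli matrices. That case asks for the possible singular values of an operator whose real and imaginary parts have prescribed spectra.
\end{question}

For positive definite coefficients, we can now give the complete answer to Question~\ref{q:intro}.

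\begin{theorem}\label{thm:main}
Let $a_1,a_2\in\Mat_n(\C)$ be self--adjoint.
\begin{enumerate}
\item[(i)] If $a_1$ and $a_2$ commute, then $K^{a_1,a_2}_{\alpha,\beta,\infty}=L^{a_1,a_2}_{\alpha,\beta}$ for all $N$ and all nonincreasing $\alpha,\beta\in\R^N$.
\item[(ii)] Suppose that $a_1$ and $a_2$ are positive definite and do not commute. Then a II$_1$--factor $\M$ with separable predual embeds in $R^\omega$ if and only if
\[
L^{a_1,a_2}_{\alpha,\beta,\Mat_N(\M)}\subseteq K^{a_1,a_2}_{\alpha,\beta,\infty}
\]
for all $N$ and all nonincreasing $\alpha\in\R^N$, where $\beta=(1,0,\dots,0)$.
\item[(iii)] Under the hypotheses of {\rm(ii)}, there are $N$ and $\alpha\in\R^N$ such that, with $\beta=(1,0,\dots,0)$,
\[
K^{a_1,a_2}_{\alpha,\beta,\infty}\subsetneq L^{a_1,a_2}_{\alpha,\beta}.
\]
\end{enumerate}
In particular, the least size of coefficients for which the two sets can differ is $n=2$. It is attained, for example, by
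\[
a_1=\begin{pmatrix}1&0\\0&2\end{pmatrix},\qquad a_2=\begin{pmatrix}2&1\\1&2\end{pmatrix}.
\]
\end{theorem}
\begin{proof}
For (i), we may assume $a_1=\diag(s_1,\dots,s_n)$ and $a_2=\diag(t_1,\dots,t_n)$. The operator \eqref{eq:body} is then $\bigoplus_j(s_jx_1+t_jx_2)$. Theorem~\ref{thm:scalar} provides one pair in $R^\omega$ that reproduces the distributions of $x_1$, of $x_2$ and of every summand. Now use \eqref{eq:KR}.

For (ii), if $\M$ embeds in $R^\omega$, then so does $\Mat_N(\M)$, and the inclusions follow from \eqref{eq:KR}. Conversely, a projection of trace $1/N$ has the distribution of $\diag(1,0,\dots,0)$. So, by \eqref{eq:KR}, the inclusions imply the condition of Theorem~\ref{thm:test}, and $\M$ embeds in $R^\omega$.

For (iii), apply (ii) to a II$_1$--factor with separable predual that does not embed in $R^\omega$. Such factors exist by \cite{JNVWY}. The last assertion follows from (i) and (iii).
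\end{proof}

\end{document}
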